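\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Small multiples of the discriminant]{Small multiples of the discriminant and virtual characters of unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be the Vandermonde determinant in $n$ variables. We prove that for fixed $k\geq1$, the least supremum on the unit torus of a non-zero integer polynomial divisible by $\Delta^k$ is $(n!)^{1/2+o(1)}$, although $\Delta^k$ itself has supremum $(n!)^{k/2+o(1)}$. As an application of the method, we show that the least uniform distance between the Weyl densities of two distinct virtual characters of $\mathrm{SU}(n)$ is $(n!)^{-1/2+o(1)}$. These results bear on Serre's question about non-negative virtual characters of mean one, but they fall short of answering it.
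\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $n\geq2$, let $\mathbb{T}^n$ be the unit torus in $\mathbb{C}^n$ with its Haar probability measure, and let $\|\cdot\|_p$ be the associated $L^p$ norm. Write
\[
\Delta=\prod_{1\leq i<j\leq n}(z_i-z_j),
\]
so that $\Delta^2$ is the discriminant. It is a classical problem to decide how small a non-zero integer polynomial with prescribed zeros can be. For a zero of high order at $1$ in one variable, see Bombieri and Vaaler \cite{BV} and Borwein, Erd\'elyi, and K\'os \cite{BEK}. We prescribe vanishing along all of the diagonals $z_i=z_j$, and define
\[
\mu(n,k)=\inf\{\|F\|_\infty\colon F\in\mathbb{Z}[z_1,\ldots,z_n],\ F\neq0,\ \Delta^k\mid F\}.
\]
Hadamard's inequality gives $\|\Delta\|_\infty\leq n^{n/2}$, with equality at the $n$-th roots of unity. The choice $F=\Delta^k$ therefore gives $\mu(n,k)\leq n^{kn/2}$. Our main result shows that the true exponent of $n$ does not depend on $k$.

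\begin{theorem}\label{thm:main}
There is an absolute and effectively computable constant $c_1>0$ such that if $n\geq2$ and $1\leq k\leq n$, then
\[
\prod_{j=1}^{n-1}(kj+1)^{1/2}\leq\mu(n,k)\leq(c_1k^2n\log n)^{n/2}.
\]
\end{theorem}

The lower bound is at least $(n!)^{1/2}$, so Stirling's formula gives the following consequence.

\begin{corollary}
If $n\to\infty$ and $k=n^{o(1)}$, then $\mu(n,k)=(n!)^{1/2+o(1)}$.
\end{corollary}

\begin{remark}
We know of no earlier estimate for $\mu(n,k)$ with the correct exponent for any $k\geq2$.
\end{remark}

Hilbert \cite{Hilbert} found small integer polynomials in one variable by computing a covolume with orthogonal polynomials and applying Minkowski's theorem. We follow that idea with Jack polynomials. The additional point is that a typical Jack polynomial has a far smaller norm than the constant polynomial $1$.

\section{Application to virtual characters}

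Following Zhmud and Serre \cite{Serre}, an \emph{S-character} of a compact Lie group $G$ is a virtual character that is everywhere non-negative and has mean $1$. If $\chi$ is irreducible, then $\chi\overline\chi$ is an S-character. Serre (\cite{SerreOW} and \cite[Probl\`eme 4.5]{Serre}) asked whether there are any others when $G$ is connected and simply connected. He proved that there are none for $\mathrm{SU}(2)$.

Given a class function $f$ on $\mathrm{U}(n)$ or $\mathrm{SU}(n)$, define its \emph{Weyl density} on the diagonal torus of that group by
\[
\rho_f=f|\Delta|^2/n!.
\]
By Weyl's integration formula, $f$ and $\rho_f$ have the same mean and the same $L^1$ norm. One way to look for new S-characters is to perturb $\chi\overline\chi$ by a virtual character of small density. We determine how small such a perturbation can be.

\begin{theorem}\label{thm:char}
There is an absolute and effectively computable constant $c_2>0$ such that the following statements hold for $n\geq3$.
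\begin{enumerate}
\item Every non-zero virtual character $u$ of $\mathrm{SU}(n)$ satisfies $\sup|\rho_u|\geq(n!)^{-1/2}$.
\item Some non-zero real-valued virtual character $u$ of $\mathrm{SU}(n)$ satisfies
\[
\int_{\mathrm{SU}(n)}|u|\leq\sup|\rho_u|\leq\Big(\frac{c_2\log n}{n}\Big)^{n/2}.
\]
\item Let $N=\lceil n\log n\rceil$, $r=\binom Nn$, and $\varepsilon>0$. Let $R$ be the rank $r$ group of virtual characters of $\mathrm{U}(n)$ given by symmetric integer polynomials of degree at most $N-n$ in each variable. Then $R$ contains at least
\[
\Big(1-\frac{c_2\log\log 3n}{\varepsilon\log n}\Big)r
\]
linearly independent elements $u$ with $\sup|\rho_u|\leq(n!)^{-1/2+\varepsilon}$. However, among any $r$ linearly independent elements of $R$, one has $\sup|\rho_u|\geq n^n/n!$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:char} does not settle Serre's question. For large $n$, the mean of the virtual character $u$ in (2) is an integer of modulus less than $1$, so it is zero. Thus $\chi\overline\chi+u$ has mean $1$, and its density is at least $-(c_2(\log n)/n)^{n/2}$. To obtain an S-character one would need to control the sign of $u$ near the zeros of $\chi$, which we are unable to do.
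\end{remark}

\section{Properties of Jack polynomials and lattices}

All implied constants are absolute and effectively computable.

\subsection{Jack polynomials}

Let $k\geq1$ be an integer. For a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq0)$, let $m_\lambda$ be the monomial symmetric polynomial, and put $\xi_i=\lambda_i+k(n-i)$. Let $P_\lambda$ be the Jack polynomial in $n$ variables with parameter $\alpha=1/k$. We use three facts from \cite[Chapter VI, Section 10]{Macdonald}.

First, $P_\lambda-m_\lambda$ is a rational linear combination of the $m_\nu$ with $\nu<\lambda$ in the dominance order. Second, the polynomials $\Delta^kP_\lambda$ are orthogonal in $L^2(\mathbb{T}^n)$, and
\begin{equation}\label{eq:norm}
\|\Delta^kP_\lambda\|_2^2=n!\,h_\lambda,\qquad
h_\lambda=\prod_{i<j}\prod_{s=1}^{k-1}\frac{\xi_i-\xi_j+s}{\xi_i-\xi_j-s}.
\end{equation}
Third, if $|x_iy_j|<1$ for all $i$ and $j$, then
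\begin{equation}\label{eq:cauchy}
\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y)=\prod_{i,j=1}^n(1-x_iy_j)^{-k},\qquad
b_\lambda=\prod_{\square\in\lambda}\frac{a(\square)+k\,l(\square)+k}{a(\square)+k\,l(\square)+1}.
\end{equation}
Here $a(\square)$ and $l(\square)$ are the arm and leg lengths of a box of $\lambda$.

\begin{lemma}\label{lem:b}
If $k=2$, then $b_\lambda=h_\lambda^{-1}\prod_{i=1}^n(\xi_i+1)$.
\end{lemma}

\begin{proof}
Put $\lambda_{n+1}=0$, and let $i\leq j\leq n$. The boxes in row $i$ with leg length $j-i$ have arm lengths $a$ with $\lambda_i-\lambda_j\leq a<\lambda_i-\lambda_{j+1}$. Their contribution to $b_\lambda$ telescopes to
\[
\frac{\lambda_i-\lambda_{j+1}+2(j-i)+1}{\lambda_i-\lambda_j+2(j-i)+1}.
\]
The denominator is $\xi_i-\xi_j+1$. The numerator is $\xi_i-\xi_{j+1}-1$ if $j<n$, and $\xi_i+1$ if $j=n$. Now multiply over $i$ and $j$.
\end{proof}

\subsection{Lattices}

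Let $\Lambda$ be a lattice of full rank in an $r$-dimensional Euclidean space. Let $B$ be the unit ball of a second norm, and let $\sigma_1\leq\cdots\leq\sigma_r$ be the successive minima of $\Lambda$ for that norm. Minkowski's second theorem \cite[Chapter VIII]{Cassels} states that
\begin{equation}\label{eq:mink}
\sigma_1\cdots\sigma_r\operatorname{vol}(B)\leq2^r\operatorname{covol}(\Lambda).
\end{equation}
We bound the volume for the supremum norm by the random polynomial argument of Salem and Zygmund (see \cite[Chapter 6]{Kahane}).

\begin{lemma}\label{lem:gon}
Let $D\geq1$, and let $E$ be an $r$-dimensional space of real polynomials of degree at most $D$ in each of $n$ variables. Give $E$ a Euclidean norm $\|\cdot\|$ such that $\|F\|_\infty\leq\kappa\|F\|$ for all $F\in E$. If $\Lambda\subset E$ is a lattice of full rank, then its successive minima for $\|\cdot\|_\infty$ satisfy
\[
(\sigma_1\cdots\sigma_r)^{1/r}\ll\kappa\sqrt{n\log(nD)}\,\operatorname{covol}(\Lambda)^{1/r}.
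\]
\end{lemma}

\begin{proof}
Let $M=\lceil2\pi nD\rceil$, and let $\mathcal{N}\subset\mathbb{T}^n$ be the set of points whose coordinates are $M$-th roots of unity. By Bernstein's inequality, each angular derivative of $F\in E$ is bounded by $D\|F\|_\infty$. Hence
\[
\|F\|_\infty\leq\max_{\mathcal{N}}|F|+\frac{\pi nD}{M}\|F\|_\infty,
\]
and so $\|F\|_\infty\leq2\max_{\mathcal{N}}|F|$.

Let $F$ be a standard Gaussian vector in $E$, and put $\tau=\sqrt{2\log(8M^n)}$. For each $z\in\mathcal{N}$, the real and imaginary parts of $F(z)$ are centered Gaussians of variance at most $\kappa^2$. The probability that one of these $2M^n$ variables exceeds $\tau\kappa$ in modulus is at most $4M^ne^{-\tau^2/2}=\frac12$. Therefore the set $\{F\colon\|F\|_\infty\leq2\sqrt2\,\tau\kappa\}$ has Gaussian measure at least $\frac12$. The Gaussian density is at most $(2\pi)^{-r/2}$, so this set has volume at least $\frac12(2\pi)^{r/2}$. By \eqref{eq:mink}, we obtain $(\sigma_1\cdots\sigma_r)^{1/r}\leq5\tau\kappa\operatorname{covol}(\Lambda)^{1/r}$.
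\end{proof}

\section{Preliminaries for the proof of Theorem \ref{thm:main}}

\subsection{Earlier work}

The usual way to construct an integer polynomial with prescribed zeros is Siegel's lemma, which compares the number of linear conditions with the number of unknown coefficients. A polynomial of degree less than $N$ in each variable has $N^n$ coefficients. Vanishing to order $k$ on every diagonal gives on the order of $kn^2N^{n-1}$ equations. This count requires $N$ to be of order at least $kn^2$, at which point there are $(n!)^{2+o(1)}$ monomials or more. We need $N$ to be close to $n$. In that range the equations far outnumber the unknowns, and their dependencies must be taken into account.

\subsection{Ideas for our proofs}

We work directly with a lattice of solutions. For an integer $N\geq n$, let $\mathcal{P}$ be the set of partitions with at most $n$ parts and $\lambda_1\leq N-n$. Put $x_i=\lambda_i+n-i$. The map $\lambda\mapsto\{x_1,\ldots,x_n\}$ identifies $\mathcal{P}$ with the set of $n$-element subsets of $\{0,\ldots,N-1\}$, so $r=|\mathcal{P}|=\binom Nn$. Define
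\[
\Lambda_k=\bigoplus_{\lambda\in\mathcal{P}}\mathbb{Z}\,\Delta^km_\lambda,\qquad E_k=\Lambda_k\otimes\mathbb{R}.
\]
If $\nu<\lambda$, then $\nu_1\leq\lambda_1$. The bases $(\Delta^km_\lambda)$ and $(\Delta^kP_\lambda)$ of $E_k$ therefore differ by a unitriangular matrix. For any Euclidean norm in which the second basis is orthogonal, it follows that
\begin{equation}\label{eq:covol}
\operatorname{covol}(\Lambda_k)=\prod_{\lambda\in\mathcal{P}}\|\Delta^kP_\lambda\|.
\end{equation}

\subsubsection{The norm of a typical Jack polynomial}

For fixed $k$, the quantity $h_0$ is $(n!)^{k-1+o(1)}$. The geometric mean of the $h_\lambda$ is much smaller.

\begin{lemma}\label{lem:avg}
We have that
\[
\frac1r\sum_{\lambda\in\mathcal{P}}\log h_\lambda\leq k(k-1)\frac{n^2\log N}{N},\qquad
\frac1r\sum_{\lambda\in\mathcal{P}}\sum_{i=1}^n\log(\xi_i+1)\geq n\log\frac Ne.
\]
\end{lemma}

\begin{proof}
If $i<j$ and $1\leq s\leq k-1$, then
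\[
\xi_i-\xi_j-s=x_i-x_j+(k-1)(j-i)-s\geq x_i-x_j.
\]
The inequality $\log(1+y)\leq y$ and \eqref{eq:norm} now give
\[
\log h_\lambda\leq\sum_{i<j}\sum_{s=1}^{k-1}\frac{2s}{\xi_i-\xi_j-s}\leq k(k-1)\sum_{i<j}\frac1{x_i-x_j}.
\]
A given pair of elements of $\{0,\ldots,N-1\}$ lies in a proportion $\frac{n(n-1)}{N(N-1)}\leq\frac{n^2}{N^2}$ of the $n$-element subsets. There are $N-d$ pairs at distance $d$, and
\[
\sum_{d=1}^{N-1}\frac{N-d}{d}=N\sum_{d=2}^N\frac1d\leq N\log N.
\]
This proves the first bound. For the second, note that $\xi_i\geq x_i$, and that each element of $\{0,\ldots,N-1\}$ lies in a proportion $n/N$ of the subsets. The average is therefore at least $(n/N)\log N!\geq n\log(N/e)$.
\end{proof}

\subsubsection{The number of monomials}

\begin{lemma}\label{lem:terms}
A non-zero complex polynomial divisible by $\Delta^k$ has at least $\prod_{j=1}^{n-1}(kj+1)$ monomials.
\end{lemma}

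\begin{proof}
We induct on $n$, the case $n=1$ being trivial. Write
\[
F=\sum_{a\in S}F_a(z_1,\ldots,z_{n-1})z_n^a,\qquad F_a\neq0.
\]
Each $F_a$ is divisible by $\prod_{i<j<n}(z_i-z_j)^k$, so it suffices to show that $|S|\geq k(n-1)+1$. Suppose that $|S|\leq k(n-1)$, and let $V$ be the span of the $z^a$ with $a\in S$.

If $U$ is a non-zero subspace of $V$, then the Wronskian of a basis of $U$ is a non-zero polynomial. At any point where it does not vanish, the elements of $U$ that vanish to order at least $k$ form a subspace of dimension $\max\{\dim U-k,0\}$. Repeating this, we find $t_1,\ldots,t_{n-1}\in\mathbb{C}$ such that no non-zero element of $V$ vanishes to order at least $k$ at every $t_j$.

This is a full rank condition on a matrix of polynomials in the $t_j$, so it holds on a non-empty Zariski open subset of $\mathbb{C}^{n-1}$. But $F(t_1,\ldots,t_{n-1},z)$ lies in $V$ and vanishes to order at least $k$ at every $t_j$. Hence each $F_a$ vanishes on that open set, a contradiction.
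\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The lower bound}

If $F$ has integer coefficients, then $\|F\|_\infty^2\geq\|F\|_2^2$ is at least the number of monomials of $F$. The lower bound follows from Lemma \ref{lem:terms}.

\subsection{The upper bound}

Since $\mu(n,k)\leq\mu(n,k+1)$, it suffices to treat odd $k\leq n+1$. Let
\[
N=\lceil k^2n\log n\rceil,\qquad D=N+(k-1)(n-1).
\]
Then $N\geq n$, $D\ll N$, and $\log N\ll\log n$. Give $E_k$ the norm $\|\cdot\|_2$.

Every $F\in E_k$ is antisymmetric and has degree less than $D$ in each variable. Therefore $F=\sum_yc_yA_y$, where $y$ runs over the sequences $D>y_1>\cdots>y_n\geq0$ and $A_y=\det(z_i^{y_j})$. We have that $\|F\|_2^2=n!\sum_yc_y^2$. If $z\in\mathbb{T}^n$, then the Cauchy--Binet formula and Hadamard's inequality for positive semidefinite matrices give
\[
\sum_y|A_y(z)|^2=\det\Big(\sum_{a=0}^{D-1}(z_i\overline z_j)^a\Big)\leq D^n.
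\]
By the Cauchy--Schwarz inequality, Lemma \ref{lem:gon} applies with $\kappa=(D^n/n!)^{1/2}$. By \eqref{eq:norm}, \eqref{eq:covol}, and Lemma \ref{lem:avg},
\[
\operatorname{covol}(\Lambda_k)^{1/r}\leq(n!)^{1/2}\exp\Big(\frac{k^2n^2\log N}{2N}\Big)=(n!)^{1/2}e^{O(n)}.
\]
We conclude that $\mu(n,k)\leq\sigma_1\leq e^{O(n)}D^{n/2}$, which is the claimed bound.

\section{Proof of Theorem \ref{thm:char}}

\subsection{Symmetric multiples of the discriminant}

The polynomials found in the previous section are antisymmetric, while virtual characters require symmetric ones. We take $k=2$ and replace the Cauchy--Binet formula by \eqref{eq:cauchy}.

Let $N=\lceil n\log n\rceil$ and $t=1-1/N$, so that $t^{-N}\leq4$. The elements of $E_2$ have degree at most $2N$ in each variable. Give $E_2$ the Euclidean norm in which the polynomials
\[
Q_\lambda=t^{|\lambda|/2}b_\lambda^{1/2}\Delta^2P_\lambda,\qquad\lambda\in\mathcal{P},
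\]
are orthonormal. If $z\in\mathbb{T}^n$, then Cauchy's determinant formula and Hadamard's inequality give
\[
0\leq t^{n(n-1)/2}\frac{|\Delta(z)|^2}{\prod_{i,j}(1-tz_i\overline z_j)}=\det\Big(\frac1{1-tz_i\overline z_j}\Big)\leq N^n.
\]
Applying \eqref{eq:cauchy} with $x=tz$ and $y=\overline z$, we find that
\[
\sum_{\lambda\in\mathcal{P}}|Q_\lambda(z)|^2\leq\frac{|\Delta(z)|^4}{\prod_{i,j}(1-tz_i\overline z_j)^2}\leq(t^{-n(n-1)/2}N^n)^2\leq(2N)^{2n}.
\]
Thus Lemma \ref{lem:gon} applies with $\kappa=(2N)^n$.

Since $|\lambda|\leq nN$, we have that $\|\Delta^2P_\lambda\|\leq2^nb_\lambda^{-1/2}$. By \eqref{eq:covol} and Lemmata \ref{lem:b} and \ref{lem:avg},
\[
\operatorname{covol}(\Lambda_2)^{1/r}\leq2^n\Big(\frac eN\Big)^{n/2}\exp\Big(\frac{n^2\log N}{N}\Big)=e^{O(n)}N^{-n/2}.
\]
Lemmata \ref{lem:gon} and \ref{lem:terms} now show that the successive minima of $\Lambda_2$ for $\|\cdot\|_\infty$ satisfy
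\begin{equation}\label{eq:minima}
(n!)^{1/2}\leq\sigma_1\leq(\sigma_1\cdots\sigma_r)^{1/r}\leq e^{O(n)}(n\log n)^{n/2}.
\end{equation}

\subsection{Proof of (1)}

On the diagonal torus of $\mathrm{SU}(n)$, the function $u|\Delta|^2$ is an $S_n$-invariant integer combination of characters. Order the weights by a generic linear form that is positive on the positive roots. The largest weight $\nu$ of $u$ is dominant. The largest weight of $|\Delta|^2$ is the sum $\delta$ of the positive roots. Hence $\nu+\delta$ occurs in $u|\Delta|^2$ with non-zero coefficient. It is strictly dominant, so its orbit has $n!$ elements. By Parseval's identity, $\sup|u||\Delta|^2\geq(n!)^{1/2}$.

\subsection{Proof of (2)}

Choose $\Delta^2f\in\Lambda_2$ with $\|\Delta^2f\|_\infty=\sigma_1$. Each homogeneous component of $\Delta^2f$ is a Fourier coefficient of $\theta\mapsto(\Delta^2f)(e^{i\theta}z)$, so it has supremum at most $\sigma_1$. We may therefore assume that $f$ is homogeneous. Then $f$ restricts to a non-zero virtual character of $\mathrm{SU}(n)$.

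Let $p=z_1+\cdots+z_n$. Suppose that $f$ and $pf$ were both purely imaginary on $\mathrm{SU}(n)$. Then $p$ would be real on the dense set where $f\neq0$, hence everywhere, which is false for $n\geq3$. So one of $f+\overline f$ and $pf+\overline{pf}$ is a non-zero real-valued virtual character $u$. By \eqref{eq:minima} and the bound $n!\geq(n/e)^n$,
\[
\sup|\rho_u|\leq\frac{2n\sigma_1}{n!}\leq e^{O(n)}\Big(\frac{\log n}{n}\Big)^{n/2}.
\]

\subsection{Proof of (3)}

Multiplication by $\Delta^2$ identifies $R$ with $\Lambda_2$, and $\sup|\rho_u|=\|\Delta^2u\|_\infty/n!$. By \eqref{eq:minima}, the numbers $\log(\sigma_i/(n!)^{1/2})$ are non-negative and have sum $O(rn\log\log3n)$. The number of them that exceed $\varepsilon\log n!$ is therefore $O(r\log\log3n/(\varepsilon\log n))$. This proves the first assertion.

For the second, let $\zeta\in\mathbb{T}^n$ have the $n$ distinct $n$-th roots of unity as its coordinates. Then $|\Delta(\zeta)|^2=n^n$, and $u(\zeta)\in\mathbb{Z}$ for all $u\in R$. The rational span of any $r$ linearly independent elements of $R$ contains $1$, so one of these elements has $u(\zeta)\neq0$. For that element, $|\rho_u(\zeta)|\geq n^n/n!$.

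\end{document}
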